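\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm e}

\title[First-order asymptotics for loop percolation]{First-order asymptotics for loop percolation: up to the critical point in high dimensions, and in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the phase transition of loop percolation on $\Z^d$ is sharp for large $d$. This extends Vogel's asymptotics for the one-arm probability and the two-point function to the whole subcritical phase. We also compute both quantities to first order for $d=4$. There the one-arm probability is asymptotic to a constant times $n^{-2}(\log n)^{\alpha/(2-\alpha)}$, for all intensities $\alpha$ in the nonempty interval on which the correction to $n^{-2}$ is at most polylogarithmic.
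\end{abstract}
\maketitle

\section{Introduction}
Loop percolation, introduced in \cite{LL13}, is a model with long-range dependence built from closed random walk paths. On $\Z^d$, with intensity $\alpha\ge0$, it is obtained in three steps:
\begin{itemize}
\item give each rooted closed nearest-neighbor path of $m\ge2$ steps the weight $m^{-1}(2d)^{-m}$;
\item sample a Poisson process of such paths, the loop soup, with intensity $\alpha$ times this weight;
\item open all edges that the sampled loops use.
\end{itemize}
Let $\cC_0\ni0$ be the cluster of the origin, and let $B_n$ be the Euclidean ball of radius $n$, with inner boundary $\partial B_n$. Put
\[
\theta_n=\P(0\lra\partial B_n),\qquad \tau(x)=\P(0\lra x),\qquad\chi=\E|\cC_0|.
\]
Let $\alpha_c$ be the percolation threshold and $\alpha_\#=\sup\{\alpha:\chi<\infty\}\le\alpha_c$. Chang and Sapozhnikov \cite{CS} showed that $0<\alpha_c<\infty$ for $d\ge3$, and that $\alpha_\#>0$ exactly when $d\ge5$. Vogel \cite{V25} proved that for $d\ge5$ and $0<\alpha<\alpha_\#$,
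\begin{equation}\label{eq:V}
\theta_n\sim\alpha C_d\,\E[\Cp(\cC_0)]\,n^{2-d},\qquad
\tau(x)\sim\alpha C_d^2\,\E[\Cp(\cC_0)]^2\,|x|^{4-2d}.
\end{equation}
Here $\Cp$ is the random walk capacity, and the Green function satisfies $G(x)\sim C_d|x|^{2-d}$. That article asks whether $\alpha_\#=\alpha_c$, and what happens for $d=4$.

\textbf{Our contribution}. We show that $\alpha_\#=\alpha_c$ for all large $d$. For every $d\ge5$ we show that decay at the rates in \eqref{eq:V} stops exactly at $\alpha_\#$. For $d=4$ we prove the counterpart of \eqref{eq:V}, with an explicit power of the logarithm.

The two thresholds were known to agree to first order as $d\to\infty$ \cite{CS}, and to coincide on regular trees \cite{MS,BDKM}. For $d=4$, the best earlier result is that of Vogel \cite{V26}. It uses estimates of Gao \cite{Gao}, and its lower bound goes back to \cite{CS}. It states that for small $\alpha$
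\begin{equation}\label{eq:V4}
c\alpha n^{-2}(\log n)^{c\alpha}\le\theta_n\le C\alpha n^{-2}(\log n)^2 .
\end{equation}
A remark in \cite{V26} lowers the upper exponent, but the existence of a logarithmic exponent is left open there.

In high dimensions we combine the differential inequalities of Aizenman and Newman \cite{AN} with the sharp Young inequality \cite{Be,BL}, which takes the place of the lace expansion \cite{HS}. A different way around the lace expansion is developed in \cite{DMPS}.

For $d=4$ we keep the loops of duration at most $t$. We follow the capacity per unit time, $\kappa_t$, of the cluster of an independent walk of duration about $t$. New loops raise it at a rate proportional to $\alpha\kappa_t^2$. Screening between different parts of the walk lowers it at a rate proportional to $2\kappa_t^2$. This is the origin of the factor $2-\alpha$. Asymptotic differential equations in a cutoff were used for long-range percolation by Hutchcroft \cite{Hu}. Duration cutoffs, killed capacities and the cutting of loops into pieces appear in \cite{V26}. The picture of one long loop attached to localized clusters is that of \cite{CS,V25}.

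\textbf{Open questions}. We do not prove $\alpha_\#=\alpha_c$ in every dimension $d\ge5$. For $d=4$ we do not determine the endpoint $\alpha_\circ\le2$ of the logarithmic phase, nor whether it equals $\alpha_c$.

\section{Results}
The first theorem covers the whole subcritical phase in high dimensions.
\begin{theorem}\label{thm:high}
There is $d_0$ such that $\alpha_\#=\alpha_c$ for all $d\ge d_0$. Hence \eqref{eq:V} holds for all $0<\alpha<\alpha_c$. For these $\alpha$,
\[
\frac d{\alpha_c-\alpha}\le\chi\le\frac{4d}{\alpha_c-\alpha}.
\]
\end{theorem}
The second gives the two limits at all remaining intensities.
\begin{theorem}\label{thm:opt}
Let $d\ge5$ and $\alpha\ge\alpha_\#$. Then $\E\Cp(\cC_0)=\infty$, and both $n^{d-2}\theta_n$ and $|x|^{2d-4}\tau(x)$ tend to infinity.
\end{theorem}
For a finite set $S\ni0$, let $\cC^S$ be the cluster of the origin formed by the loops contained in $S$. Put $Y_n=\E\Cp(\cC^{B_n})$.
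\begin{theorem}\label{thm:four}
Let $d=4$, so that $C_4=2/\pi^2$. There is $\alpha_\circ\in(0,2]$ with the following properties.
\begin{enumerate}
\item For $0<\alpha<\alpha_\circ$ there is $A_\alpha\in(0,\infty)$ such that $Y_n\sim A_\alpha(\log n)^{\alpha/(2-\alpha)}$ and
\[
\theta_n\sim\alpha C_4A_\alpha\frac{(\log n)^{\alpha/(2-\alpha)}}{n^2},\qquad
\tau(x)\sim\alpha C_4^2A_\alpha^2\frac{(\log|x|)^{2\alpha/(2-\alpha)}}{|x|^4}.
\]
\item For $\alpha\ge\alpha_\circ$, the sequence $n^2\theta_n$ is not bounded by any power of $\log n$.
\end{enumerate}
\end{theorem}
\begin{remark}
By (2), part (1) applies wherever \eqref{eq:V4} holds. Our proof does not use \eqref{eq:V4}. Also, the logarithmic upper bound conjectured in \cite{CS} can hold throughout the subcritical phase only if $\alpha_c(\Z^4)\le2$.
\end{remark}

\section{Proof}
\subsection{Background}
Let $X$ be the rate-one continuous-time simple random walk from $0$, with heat kernel $p_s$. Let $\P^u_{0,0}$ be its bridge measure, of mass $p_u(0)$. Let $\nu$ be the restriction of $\int_0^\infty\P^u_{0,0}\,du/u$ to nonconstant loops, and let $\mu$ be the sum of the translates of $\nu$. Forgetting holding times turns $\mu$ into the weight above, so we take the soup $\eta$ to be a Poisson process of intensity $\alpha\mu$. We write $\ell(\omega)$ for the duration of a loop, and $\nu_t,\mu_t$ for the restrictions to $\ell\le t$. In set operations, a loop stands for its range.

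A \emph{chain} from $S$ to $S'$ consists of distinct vertices $y_0\in S,y_1,\dots,y_j\in S'$ and distinct loops $\omega_1,\dots,\omega_j\in\eta$ with $y_{i-1},y_i\in\omega_i$. We allow $j=0$. We write $S\lra S'$ if there is a chain, and $\tau(S,S')$ for the probability of this.

We use three standard tools \cite{LP,MR}. Increasing events are positively correlated (FKG). The probability that connections occur through disjoint sets of loops is at most the product of their probabilities (BK). Finally, the Mecke equation
\[
\E\sum_{\omega\in\eta}f(\eta\setminus\omega,\omega)=\alpha\int\E f(\eta,\omega)\,\mu(d\omega)
\]
holds for $f\ge0$, and likewise for tuples of distinct loops.

Define $v(x,x,x)=1$, $v(x,y,z)=\alpha\mu[x,y,z\in\omega]$ for distinct $x,y,z$, and $v=0$ otherwise. Put
\[
K(x)=\sum_zv(0,x,z),\qquad J(x)=\mu[0,x\in\omega]\,1_{x\ne0}.
\]
The next lemma adapts arguments of \cite{AN,DT}. It also holds when the duration or the number of steps of the loops is truncated.

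\begin{lemma}\label{lem:basic}
\textup{(a)} For finite sets $S_1,S_2,S_3$ let $\tau_{ij}=\tau(S_i,S_j)$ and $\mathrm{St}=\alpha\mu[\prod_{i}\tau(\omega,S_i)]$. Then
\begin{gather}
0\le\P(S_1\lra S_2,\ S_2\lra S_3)-\tau_{12}\tau_{23}\le\mathrm{St},\label{eq:star}\\
0\le\tau_{12}\tau_{23}-\P(S_1\lra S_2,\ S_2\lra S_3,\ S_1\nlra S_3)\le\tau_{12}\tau_{23}\tau_{13}+\mathrm{St}.\label{eq:piv}
\end{gather}

\textup{(b)} $\P(x_1\lra x_2,\ x_2\lra x_3)\le\sum_{y_1,y_2,y_3}v(y_1,y_2,y_3)\prod_i\tau(x_i-y_i)$.

\textup{(c)} Add an independent soup with translation invariant intensity $\tilde\mu$, and let $\tilde J(x)=\tilde\mu[0,x\in\omega]1_{x\ne0}$. The new two-point function is at most $\sum_{m\ge0}\tau*(\tilde J*\tau)^{*m}$.

\textup{(d)} For finite $S\ni0$ let $\varphi(S)=\alpha\,\E\mu[|\omega|;\ \omega\not\subset S,\ \omega\cap\cC^S\ne\emptyset]$. If $\varphi(S)<1$, then $\chi\le\E|\cC^S|/(1-\varphi(S))$.
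\end{lemma}
\begin{proof}
(a) Choose a chain for each connected pair under consideration. If two of them share a loop, their union is a connected family of loops meeting all three sets. A spanning tree of this family contains a loop with disjoint connections to the three sets. By Mecke and BK, this has probability at most $\mathrm{St}$. Otherwise BK applies directly, and this is always the case when $S_1\nlra S_3$. Together with FKG, this gives all four inequalities.

(b) Argue in the same way in the incidence graph of vertices and loops. The branch point is now either a vertex or a loop with three distinct neighbors.

(c) Cut a chain at the added loops and use BK.

(d) A chain from $0$ to a point outside $\cC^S$ has a first loop not contained in $S$. For finite $\Lambda$, the finite number $M=\sup_y\sum_{z\in\Lambda}\tau(z-y)$ therefore satisfies $M\le\E|\cC^S|+\varphi(S)M$. Let $\Lambda\uparrow\Z^d$.
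\end{proof}

\subsection{Results for the loop measure and the walk}
We quote the following from \cite[Section 3.2]{V25}.
\begin{lemma}\label{lem:single}
Let $d\ge3$, $n=|x|\to\infty$ and $r/n\to0$. Uniformly in nonempty $A\subset B_r$ and $B\subset x+B_r$,
\begin{align*}
\mu[\omega\text{ meets }A\text{ and }\partial B_n]&\sim C_d\Cp(A)\,n^{2-d},\\
\mu[\omega\text{ meets }A\text{ and }B]&\sim C_d^2\Cp(A)\Cp(B)\,n^{4-2d}.
\end{align*}
\end{lemma}
In particular, the upper bounds hold up to a constant when $r/n$ is a small constant. The loops inside $B_r$, those inside $x+B_r$, and the remaining loops are independent. Hence for $r=o(n)$ and every $\alpha$,
\begin{equation}\label{eq:lower}
\theta_n\ge(1-o(1))\,\alpha C_dY_r\,n^{2-d},\qquad\tau(x)\ge(1-o(1))\,\alpha C_d^2Y_r^2\,n^{4-2d}.
\end{equation}

In the rest of this subsection $d=4$. Let $R_s=X[0,s]$. Let $W_b$ be the range of $X$ up to an independent exponential time of mean $b$, and $L_u$ the range of a normalized bridge of duration $u$. Put $G_b=\int_0^\infty\ex^{-s/b}p_s\,ds$. We have $p_s(0)=\lambda s^{-2}(1+O(1/s))$ with $\lambda=4/\pi^2$. So for $t\ge2$,
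\begin{equation}\label{eq:G}
\begin{gathered}
\|G_t\|_{3/2}\le Ct^{1/3},\qquad\|G_t\|_2^2\le C\log t,\qquad0\le G-G_t\le Ct^{-1}\log t,\\
2G_t^{*3}(0)=\int_0^\infty s^2\ex^{-s/t}p_s(0)\,ds=\lambda t+O(\log t).
\end{gathered}
\end{equation}
For $z\ne0$ one has $\mu[\ex^{-\ell/t};\,0,z\in\omega]=-\log(1-G_t(z)^2/G_t(0)^2)$, also for $t=\infty$ \cite[Chapter 4]{LJ}. Consequently
\begin{equation}\label{eq:J}
\mu_t[0,z\in\omega]\le CG_t(z)^2,\qquad\mu[0,z\in\omega,\ \ell>t]\le CG(z)\,t^{-1}\log t.
\end{equation}
This extends to $z=0$, since a loop through $0$ contains a neighbor of $0$.

We recall the potential theory of the killed walk (see \cite{LaLi}). For finite $A$, the function $h_A(x)=\P(x+W_b\text{ meets }A)$ equals $G_b*e_A$, where the equilibrium measure $e_A\ge0$ is carried by $A$. Escape probabilities decrease with the set, so $e_{A\cup B}\le e_A+e_B$. Write $|m|$ for the mass of a measure and $\mathcal E$ for the Dirichlet form of $X$. Then
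\begin{equation}\label{eq:cap}
\Cp_b(A):=|e_A|=\frac{\|h_A\|_1}b=\min_{f=1\text{ on }A}\Big(\mathcal E(f)+\frac{\|f\|_2^2}b\Big)=\max_{m\text{ on }A}\frac{|m|^2}{\langle m,G_b*m\rangle}.
\end{equation}
As $b\to\infty$, $\Cp_b$ decreases to $\Cp$.

\begin{lemma}\label{lem:pot}
For finite sets $A,B$,
\begin{gather}
-b\,\partial_b\Cp_b(A)=\|h_A\|_2^2/b,\label{eq:dcap}\\
\sum_x\P(x+W_b\text{ meets }A\text{ and }B)\le2b\,\langle e_A,G_b*e_B\rangle,\label{eq:twosets}\\
\Cp_b(A)\le4\Cp(A)+C\Cp(A)^2/b.\label{eq:iso}
\end{gather}
Let $m$ be large and $b\le m^2$, and tile $\Z^4$ by cubes $Q$ whose side is a small constant times $m$. Then
\begin{equation}\label{eq:tile}
\begin{gathered}
\mu[\omega\text{ meets }A,\ \diam\omega\ge m]\le Cm^{-2}\Cp_b(A),\\
\sum_{\operatorname{dist}(Q,Q')\ge m/2}\mu[\omega\text{ meets }A\cap Q\text{ and }B\cap Q']\le Cm^{-4}\Cp_b(A)\Cp_b(B).
\end{gathered}
\end{equation}
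\end{lemma}
\begin{proof}
The minimizer in \eqref{eq:cap} is $h_A$, which gives \eqref{eq:dcap}. By time reversal, the entrance law in $A$ summed over starting points is $be_A$. The Markov property then gives \eqref{eq:twosets}.

For \eqref{eq:iso}, take $f=(2h-1)_+$, where $h$ is the hitting probability of $A$ without killing. By the Sobolev inequality, $\|f\|_2^2\le16\|h\|_4^4\le C\mathcal E(h)^2$.

After hitting $A$, the killed walk meets $O(1)$ cubes on average. Hence $\sum_Q\Cp_b(A\cap Q)\le C\Cp_b(A)$, and \eqref{eq:tile} follows from Lemma \ref{lem:single}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}
Here constants do not depend on $d$. Let $D$ be the uniform distribution on the neighbors of $0$. The key point is that convolution with $D$ gains a small factor in Young's inequality.

\begin{lemma}\label{lem:young}
For large $d$ and all $f,g\in\ell^{3/2}(\Z^d)$, we have $\|f*g*D\|_3\le d^{-1/15}\|f\|_{3/2}\|g\|_{3/2}$.
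\end{lemma}
\begin{proof}
Let $\phi(u)=\ex^{-s|u|^2}$ on $\mathbb R^d$, with $s=\frac{14}5\log d$. The sharp Young inequality \cite{Be,BL} states that for functions on $\mathbb R^d$
\[
F_1*F_2*F_3(0)\le(\sqrt3/2)^d\prod_i\|F_i\|_{3/2},
\]
with equality when all $F_i=\phi$. Given $f_1,f_2,f_3\ge0$ on $\Z^d$, take $F_i=\sum_xf_i(x)\phi(\cdot-x)$. Since $\phi^{*3}(x)=\phi^{*3}(0)\ex^{-s|x|^2/3}$,
\[
F_1*F_2*F_3(0)\ge\phi^{*3}(0)\,2d\,\ex^{-s/3}\,(f_1*f_2*f_3*D)(0).
\]
Let $\Phi=\sum_x\phi(\cdot-x)$, a periodic function. Jensen's inequality gives $F_i^{3/2}\le\Phi^{1/2}\sum_xf_i(x)^{3/2}\phi(\cdot-x)$. Therefore
\[
\|F_i\|_{3/2}\le\varrho^{2d/3}\|\phi\|_{3/2}\|f_i\|_{3/2},
\]
where $\varrho=\int\phi\Phi^{1/2}/\int\phi^{3/2}$ is computed in one dimension.

For $|u|\le\frac12$ we have $\Phi\le\phi+C\ex^{-s(1-|u|)^2}$, so
\[
\phi\Phi^{1/2}\le\phi^{3/2}+C\ex^{-s(u^2/2+(1-|u|)^2)}\le\phi^{3/2}+C\ex^{-3s/8}.
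\]
For $\frac12\le|u|\le1$ we have $\phi\Phi^{1/2}\le C\ex^{-s(u^2+(1-|u|)^2/2)}\le C\ex^{-3s/8}$. The integral over $|u|>1$ is $O(\ex^{-s})$. Thus $\varrho\le1+C\sqrt s\,d^{-21/20}$, and $\varrho^{2d}\le2$ for large $d$.

As $d\ex^{-s/3}=d^{1/15}$, we obtain $(f_1*f_2*f_3*D)(0)\le d^{-1/15}\prod_i\|f_i\|_{3/2}$. Duality completes the proof.
\end{proof}

The loops of $m$ steps through $0$ have $\mu$-mass at most $D^{*m}(0)$. The number $D^{*2m}(0)$ decreases in $m$. It is at most $(2m-1)!!\,(2d)^{-m}$, by pairing opposite steps. It is also at most $2(d/m)^{d/2}$, by Fourier inversion and $1-\cos\xi\ge2\xi^2/\pi^2$. Use the first bound for $m\le8$, monotonicity for $8<m\le d^2$, and the second bound for $m>d^2$. This gives $\sum_{m\ge4}m^2D^{*m}(0)\le Cd^{-2}$. The two-step loops on a given edge have mass $(2d)^{-2}$. Hence
\begin{equation}\label{eq:highJ}
\|J-D/(2d)\|_1\le Cd^{-2},\qquad\|K-\delta_0\|_1\le C\alpha d^{-2}.
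\end{equation}
In particular $\|J\|_1\le1/d$. Apply the bilinear Riesz--Thorin theorem to Lemma \ref{lem:young} and the bound $\|f*g*D\|_1\le\|f\|_1\|g\|_1$. With \eqref{eq:highJ}, this gives $\e_d\to0$ such that
\begin{equation}\label{eq:gain}
\|f*J*f\|_{3/2}\le\frac{\e_d}d\|f\|_{6/5}^2,\qquad
\|f*J*f\|_{6/5}\le\frac{\e_d}d\|f\|_{12/11}^2\le\frac{\e_d}d\|f\|_1\|f\|_{6/5}.
\end{equation}

Now keep only the loops with at most $N\ge2$ steps. Let $\beta_N$ be the supremum of the intensities at which this model has $\chi<\infty$.
\begin{lemma}\label{lem:mf}
For large $d$, all $N$ and all $\alpha<\beta_N$, the truncated model satisfies $\chi\le4d/(\beta_N-\alpha)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(c), the map $\alpha\mapsto\tau\in\ell^1$ is locally Lipschitz on $[0,\beta_N)$, and $0\le\partial_\alpha\tau\le\tau*J*\tau$. Fix a neighbor $y$ of $0$. Keeping only the two-step loops in Russo's formula gives
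\[
\partial_\alpha\chi\ge\frac1{2d}\sum_{w,x}\P(w\lra0,\ y\lra x,\ 0\nlra y).
\]
Given $\cC_0=A$, the loops avoiding $A$ are unconditioned. In an unconditioned soup, the probability that some chain from $y$ to $x$ covers a given vertex $a$ is at most $\sum_{z,z'}\tau(z-y)v(z,a,z')\tau(x-z')$. Its sum over $x$ is at most $\chi\,(\tau*K)(a-y)$. Moreover $\sum_w\P(w,a\in\cC_0)\le\chi\,(\tau*K*\tau)(a)$ by Lemma \ref{lem:basic}(b). Therefore
\[
\partial_\alpha\chi\ge\frac{\chi^2}{2d}\big(1-\tau^{*3}*K^{*2}(y)\big).
\]

Let $[0,\bar\alpha)$ be the maximal subinterval of $[0,\beta_N\wedge5d)$ on which $\|\tau-\delta_0\|_{3/2}\le1/10$. Expanding around $\delta_0$ and using Young's inequality, we find on this interval
\[
\tau^{*3}*K^{*2}(y)\le(1.1)^3(1+C/d)^2-1\le\tfrac12 .
\]
So $\partial_\alpha\chi\ge\chi^2/(4d)$ there, which forces $\bar\alpha\le4d$.

The second bound in \eqref{eq:gain} now gives $\partial_\alpha\log\|\tau\|_{6/5}\le4\e_d\,\partial_\alpha\log\chi$. Hence $\|\tau\|_{6/5}\le\chi^{4\e_d}$. The first bound then gives
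\[
\|\tau-\delta_0\|_{3/2}\le\int_0^{\bar\alpha}\frac{\e_d}d\chi^{8\e_d}\,d\alpha\le4\e_d\int_1^\infty u^{8\e_d-2}\,du\le\frac1{20}.
\]
By continuity, $\bar\alpha=\beta_N$. Integrating $\partial_\alpha\chi\ge\chi^2/(4d)$ from $\alpha$ to $\beta_N$ proves the claim.
\end{proof}

Next we show that $\beta_N\ge\alpha_c$, by the argument of \cite{DT}. For $\alpha>\beta_N$, Lemma \ref{lem:basic}(d) gives $\varphi(S)\ge1$ for all $S$ in the truncated model. In that model, let $\vartheta=\P(0\lra B_n^c)$ and let $\mathcal S$ be the set of vertices not connected to $B_n^c$. The event $\mathcal S=S$ depends only on the loops not contained in $S$. On this event, if $0\in S$, adding any loop $\omega\not\subset S$ that meets $\cC^S$ connects $0$ to $B_n^c$. Hence
\[
\partial_\alpha\vartheta\ge\sum_{S\ni0}\P(\mathcal S=S)\frac{\varphi(S)}{\alpha N}\ge\frac{1-\vartheta}{\alpha N},
\]
uniformly in $n$. So there is percolation for all $\alpha>\beta_N$.

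Letting $N\to\infty$ in Lemma \ref{lem:mf} gives $\chi\le4d/(\alpha_c-\alpha)$ for the full soup and all $\alpha<\alpha_c$. Thus $\alpha_\#=\alpha_c$. Finally, Lemma \ref{lem:basic}(c) implies, for every $d\ge5$,
\begin{equation}\label{eq:diverge}
\chi\ge\big(\|J\|_1(\alpha_\#-\alpha)\big)^{-1}\qquad(\alpha<\alpha_\#).
\end{equation}
This gives the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:opt}}
Since $Y_r\uparrow\E\Cp(\cC_0)$, by \eqref{eq:lower} it suffices to show that $\E_{\alpha_\#}\Cp(\cC_0)=\infty$. Suppose that it is finite.

For distinct $0,x,z$, the $\mu$-integral of the product of the three occupation times is $2G(x)G(z-x)G(z)$. This bounds $\mu[0,x,z\in\omega]$. As $d\ge5$, it follows for $\alpha\le\alpha_\#$ that
\[
K(x)\le C(1+|x|)^{6-2d}\le C(1+|x|)^{1-d}.
\]
Thus $K*G\le Cg$, where $g(x)=(1+|x|)^{-2}$. For finite $A$ we have $\sum_{z\in A}g(y-z)\le C|A|^{1-2/d}\le C\Cp(A)$. Dominated convergence now shows that $\tau_{\alpha_\#}*g(y)\to0$ as $|y|\to\infty$.

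Recall that $|A|^2\le\Cp(A)\sum_{x,y\in A}G(x-y)$. For $\alpha<\alpha_\#$, Cauchy--Schwarz and Lemma \ref{lem:basic}(b) give
\[
\chi^2\le\E[\Cp(\cC_0)]\;\chi\;(\tau*\tau*K*G)(0)\le C\chi\sum_y\tau(y)\,(\tau_{\alpha_\#}*g)(y).
\]
As $\alpha\uparrow\alpha_\#$ we have $\chi\to\infty$ by \eqref{eq:diverge}, so the last sum is $o(\chi)$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:four}}
From now on $d=4$ and $\alpha\le2$. A subscript $t$ on $\tau$ or $\chi$ refers to the soup of loops with duration at most $t$, and $\cC_t(S)$ is the set of vertices which that soup connects to $S$. Write $o=\{0\}$.

Let $U,V$ be random finite sets of finite mean size. They are always sampled independently of each other and of the soup. Define
\[
[U,V]_t=\sum_x\E\,\tau_t(U,x+V),\qquad c_U(t,b)=\frac{[U,W_b]_t}b=\E\Cp_b(\cC_t(U)),
\]
\[
k(t;a,b)=\frac{[W_a,W_b]_t}{ab},\qquad\kappa_t=k(t;t,t),\qquad Z_t=c_o(t,t).
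\]
The value $b=\infty$ is allowed as a limit. The function $k$ is symmetric and nonincreasing in $a,b$. For $a,b\ge1$, both $k$ and $c_o$ are at most $4\chi_t$, and $\chi_t\le t^2\kappa_t$. By Lemma \ref{lem:basic}(c), the set of $(\alpha,t)$ with $\chi_t<\infty$ is open and all these quantities are continuous on it. We work on that set. Testing \eqref{eq:cap} with the occupation measure of $W_t$ and using Cauchy--Schwarz gives
\begin{equation}\label{eq:klow}
\kappa_t\ge(2\|G_t\|_2^2)^{-1}\ge c/\log t\qquad(t\ge2).
\end{equation}

The proof has four parts. We first compute the derivatives of $\kappa_t$ and $Z_t$. We then integrate them from a scale at which $\kappa_t$ is small, and deduce the asymptotics. Finally we show that any polylogarithmic bound provides such a scale.

\subsubsection{The derivatives}
Fix $t\ge2$. For deterministic $S$ put $F_U(S)=[S,U]_t$. This set function is increasing, subadditive and translation invariant.

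\begin{lemma}\label{lem:mom}
Let $f(s)=\E F_U(R_s)$. For $m\in\mathbb N$, $R\in\{R_s,W_b\}$ and $u\ge1$,
\begin{gather}
(1-\ex^{-s/b})f(s)/s\le c_U(t,b)\le f(b)/b,\label{eq:conc}\\
\E F_U(R)^m\le m!\,(\E F_U(R))^m,\qquad\|F_U(L_u)\|_{L^m}\le C_m\,u\,c_U(t,u).\label{eq:kac}
\end{gather}
For fixed exponents $q,m_i\ge0$,
\begin{equation}\label{eq:rule}
\nu_t\Big[(\diam\omega)^q\prod_iF_{U_i}^{m_i}\Big]\le C\int_1^tu^{q/2-3}\prod_i\big(u\,c_{U_i}(t,u)\big)^{m_i}du.
\end{equation}
\end{lemma}
\begin{proof}
The number $F_U(S)$ is the mean number of translates of $\cC_t(U)$ that meet $S$. For a two-sided walk, $f(s+h)-f(s)$ counts those that meet $X[0,h]$ but not $X[-s,0]$. So $f$ is concave and increasing. Now \eqref{eq:conc} follows from $f(s')\ge f(s)\min(1,s'/s)$ and from Jensen's inequality.

The first bound in \eqref{eq:kac} is Kac's moment argument. Take $m$ independent clusters and order their translates by hitting time. Then sum over the translations, starting with the last, using the strong Markov property. For the second bound, the increments of each half of a bridge have density at most $p_{u/2}(0)/p_u(0)\le C$ with respect to those of the walk. For the same reason $\|\diam L_u\|_{L^m}\le C_m\sqrt u$.

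H\"older's inequality gives \eqref{eq:rule} for durations at least $1$. For shorter loops, use $F_U(\omega)\le|\omega|\,u\,c_U(t,u)$ with $u\in[1,2]$, and note that $|\omega|$ has finite moments under $\nu_1$.
\end{proof}

Apply the Mecke equation to the loop whose arrival first creates a connection as the cutoff grows. It shows that $[U,V]_t$ is absolutely continuous in $t$, with
\begin{equation}\label{eq:russo}
t\,\partial_t[U,V]_t=\alpha p_t(0)\sum_{x,y}\P(U\lra y+L_t,\ y+L_t\lra x+V,\ U\nlra x+V),
\end{equation}
where connections use the cutoff $t$. By \eqref{eq:piv} and \eqref{eq:kac}, for $t\ge1$,
\begin{equation}\label{eq:growth}
t\,\partial_t[U,V]_t\le Cc_U(t,t)c_V(t,t),\qquad t\frac d{dt}c_U(t,t)\le C\kappa_t\,c_U(t,t).
\end{equation}
Put $\Xi=\exp(C\int_u^t\kappa_s\,ds/s)$ for $1\le u\le t$. Integrate the second bound for $U=W_u$ and $U=o$, and then the first for $U=o$, $V=W_u$. This gives
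\begin{equation}\label{eq:forward}
k(t;u,t)\le\kappa_u\Xi,\qquad Z_t\le Z_u\Xi,\qquad c_o(t,u)\le Z_u\big(1+C\kappa_u\Xi^2\log(t/u)\big).
\end{equation}

Abbreviate $W=W_t$, $\kappa=\kappa_t$ and $c_U=c_U(t,t)$, so that $c_W=t\kappa$. For $U\in\{o,W\}$, with the law of $U$ held fixed, define the gain and the loss
\[
\Gamma_U^+=s\,\partial_sc_U(s,t)\big|_{s=t},\qquad\Gamma_U^-=-b\,\partial_bc_U(t,b)\big|_{b=t}.
\]
The right side of \eqref{eq:russo} is smooth in the means of the exponential times, so the chain rule applies. By the symmetry of $k$, for almost every $t$,
\begin{equation}\label{eq:chain}
t\kappa_t'=(\Gamma_W^+-2\Gamma_W^-)/t,\qquad tZ_t'=\Gamma_o^+-\Gamma_o^-.
\end{equation}
To control the smaller scales, put
\[
\bar c_U=\sup_{1\le u\le t}(u/t)^{1/10}c_U(t,u),\qquad\rho_t=\frac{\bar c_W}{c_W}=\sup_{1\le u\le t}\Big(\frac ut\Big)^{1/10}\frac{k(t;u,t)}{\kappa_t}.
\]
Call $U$ \emph{slow} at $t$ if $c_U(t,\kappa^2t)\le(1+\kappa^{1/2})c_U$.

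\begin{lemma}\label{lem:der}
Suppose that $\rho_t\le2$ and that $\kappa$ is below a small absolute constant. Uniformly in $\alpha\le2$, the following hold.

\textup{(a)} $\Gamma_W^-\le Ct\kappa^{9/5}$ and $\Gamma_o^-\le C\kappa^{3/2}\bar c_o+CZ_t^2\,t^{-1}\log t$.

\textup{(b)} If $W$ is slow, then $\Gamma_W^-=\lambda t\kappa^2(1+O(\kappa^{1/10}))$.

\textup{(c)} If $W$ and $U$ are slow, then $\Gamma_U^+=\alpha\lambda\kappa\,c_U+O(\kappa^{11/10}\bar c_U)$.
\end{lemma}
\begin{proof}
By \eqref{eq:klow}, $t$ is large and negative powers of $t$ are negligible against powers of $\kappa$. If $U$ is slow, then \eqref{eq:conc} gives
\begin{equation}\label{eq:linear}
\E F_U(R_s)=s\,c_U(1+O(\kappa^{1/2}))\qquad(\kappa t\le s\le t).
\end{equation}
All equilibrium measures below have $b=t$. For deterministic $S$ let $\bar e_S=\E e_{\cC_t(S)}$. Then $|\bar e_S|=F_W(S)/t$ and $G_t*\bar e_S(x)=\E\tau_t(S,x+W)\le1$. Hence
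\[
\|G_t*\bar e_S\|_2^2\le\|G_t*\bar e_S\|_{3/2}^{3/2}\le Ct^{1/2}|\bar e_S|^{3/2}.
\]

\emph{Upper bounds on the loss.} By \eqref{eq:dcap}, $t\Gamma_U^-=\sum_x\P(U\lra x+W',\,U\lra x+W'')$, where $W',W''$ are independent copies of $W$. So \eqref{eq:star} and \eqref{eq:rule} give
\begin{equation}\label{eq:loss}
\begin{aligned}
0\le t\Gamma_U^--\E\|G_t*\bar e_U\|_2^2&\le\alpha\nu_t\big[F_U\,\|G_t*\bar e_\omega\|_2^2\big]\\
&\le Ct^{1/2}\bar c_U\kappa^{3/2}\int_1^tu^{-1/2}(t/u)^{1/4}du\le Ct\,\bar c_U\kappa^{3/2}.
\end{aligned}
\end{equation}
Since $\|G_t*\bar e_o\|_2^2\le CZ_t^2\log t$, this bounds $\Gamma_o^-$.

For $1\le a\le t$ let $\sigma_a=\E\bar e_{W_a}$. It has mass $ak$, where $k=k(t;a,t)$. The quantity $\E\|G_t*\bar e_W\|_2^2$ is the mean number of translates of $W$ that meet both of two independent copies of $\cC_t(W)$. By \eqref{eq:twosets}, it is at most $2t\langle\sigma_t,G_t*\sigma_t\rangle$.

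Cut $W$ at the times of a Poisson process of rate $1/a-1/t$. The pieces are translated copies of $W_a$, so subadditivity gives $\sigma_t\le\sigma_a+a^{-1}G_t*\sigma_a$. Use the triangle inequality for the energy norm, together with $G_t*\sigma_a\le1$ and $G_t^{*3}\le G_t^{*3}(0)$. This yields
\[
\E\|G_t*\bar e_W\|_2^2\le2t\Big(\sqrt{ak}+k\sqrt{G_t^{*3}(0)}\Big)^2.
\]
For $a=\kappa t$ we have $k\le2\kappa^{9/10}$, which completes (a). If $W$ is slow, the choice $a=\kappa^2t$ and \eqref{eq:G} give the upper bound in (b).

\emph{Lower bound on the loss.} We compare the equilibrium measure with $\kappa$ times the occupation measure of the walk. Let $a=\kappa t$ and $r=\sqrt a$. Define
\[
\cC'(S)=\bigcup_{y\in S}\big(\cC_t(y)\cap(y+B_r)\big),\qquad e'_S=\E e_{\cC'(S)}.
\]
If $S'$ meets $\cC_t(S)$ but not $\cC'(S)$, then the diameters of the loops in a chain from $S$ to $S'$ sum to more than $r$. By Markov's inequality, Mecke, BK and \eqref{eq:rule},
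\[
t\big(t\kappa-\E|e'_W|\big)\le\frac\alpha r\,\nu_t\big[\diam\omega\cdot F_W^2\big]\le Ct^2\kappa^{3/2}.
\]

Let $\zeta$ be the duration of $W$ and $N=\lfloor\zeta/a\rfloor$. Put $S_j=X[ja,(j+1)a]$ and $m_j=|e'_{S_j}|$ for $j\ge0$, and let $\psi=e'_{S_0\cup\dots\cup S_{N-1}}$. Then
\[
G_t*\psi\le G_t*\bar e_W,\qquad\psi\le\sum_{j<N}e'_{S_j},\qquad|\psi|\ge|e'_W|-m_N.
\]
The $m_j$ are identically distributed, and $m_j$ is independent of $\zeta$ and the walk up to time $ja$. By \eqref{eq:linear} and \eqref{eq:kac}, $\E m_j\le a\kappa(1+C\kappa^{1/2})$ and $\E m_j^2\le C(a\kappa)^2$. It follows that both $\E|\psi|$ and $\E\sum_{j<N}m_j$ equal $t\kappa(1+O(\kappa^{1/2}))$. In particular $\E m_j=a\kappa(1+O(\kappa^{1/2}))$.

Fix a frequency $\xi$ with $|\xi|r\le\kappa^{1/4}$, and put $\Theta=\int_0^\zeta\ex^{i\xi\cdot X_s}ds$. Consider the five variables
\[
\hat\psi(\xi),\qquad\sum_{j<N}\widehat{e'_{S_j}}(\xi),\qquad\sum_{j<N}m_j\ex^{i\xi\cdot X_{ja}},\qquad a\kappa\sum_{j<N}\ex^{i\xi\cdot X_{ja}},\qquad\kappa\Theta.
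\]
Consecutive ones differ by $O(t\kappa^{5/4})$ in $L^1$, for the following reasons.
\begin{itemize}
\item The first difference is at most $\sum_{j<N}m_j-|\psi|$.
\item The second is at most $|\xi|\sum_{j<N}m_j(r+\diam S_j)$.
\item Up to $O(t\kappa^{3/2})$, the third is a martingale with variance at most $C(a\kappa)^2t/a=Ct^2\kappa^3$.
\item The fourth is at most $a\kappa(1+|\xi|\sum_{j<N}\diam S_j)$.
\end{itemize}
So $\Delta=|\hat\psi(\xi)-\kappa\Theta|$ satisfies $\E\Delta\le Ct\kappa^{5/4}$. Also $\E[\Delta\mid\zeta]\le C\kappa\zeta$, whence
\[
\E[\zeta\Delta]\le(\E\Delta\cdot\E[\zeta^2\Delta])^{1/2}\le Ct^2\kappa^{9/8}.
\]
As $|\Theta|\le\zeta$ and $\E|\Theta|^2=2t\hat G_t(\xi)$, we obtain
\[
\E|\hat\psi(\xi)|^2\ge2t\kappa^2\hat G_t(\xi)-Ct^2\kappa^{17/8}.
\]
Recall that $\hat G_t(\xi)\asymp(t^{-1}+|\xi|^2)^{-1}$. The integral of $\hat G_t^2$ over our frequencies is $O(\log(1/\kappa))$. That of $\hat G_t^3$ over the others is $O(t\kappa^{1/2})$. By \eqref{eq:loss} and Parseval,
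\[
t\Gamma_W^-\ge\E\|G_t*\psi\|_2^2\ge2t\kappa^2G_t^{*3}(0)-Ct^2\kappa^{17/8}\log(1/\kappa).
\]
With \eqref{eq:G}, this proves (b).

\emph{The gain.} For $s\in[t/2,t]$, cut $R_s$ into $m=\lfloor1/(2\kappa)\rfloor$ pieces of equal duration. Subadditivity and \eqref{eq:kac} give $\E F_U(R_s)^2\le(m^2+m)(\E F_U(R_{s/m}))^2$. By \eqref{eq:linear},
\[
\|F_U(R_s)-sc_U\|_{L^2}\le C\kappa^{1/4}tc_U.
\]
Bound $F_U(L_t)$ from above by the sum over the two halves of the bridge. Bound it from below by its value on the initial part of duration $(1-\delta)t$, which has density at most $C\delta^{-2}$ with respect to the walk. With $\delta=\kappa^{1/8}$ this gives $\|F_U(L_t)-tc_U\|_{L^2}\le C\kappa^{1/8}tc_U$. The same holds for $W$, so
\begin{equation}\label{eq:main}
\E[F_U(L_t)F_W(L_t)]=t^3\kappa\,c_U(1+O(\kappa^{1/8})).
\end{equation}

By \eqref{eq:piv}, the sum in \eqref{eq:russo} with $V=W$ equals \eqref{eq:main} up to two errors. The term $\mathrm{St}$ contributes $\alpha\nu_t[F_UF_WF_{L_t}]$. Since $F_{L_t}\le CF_W$ by \eqref{eq:kac}, this is at most $Ct^3\kappa^2\bar c_U$ by \eqref{eq:rule}.

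For the product of three connection probabilities, condition on $U=S$ and $L_t=S'$. By \eqref{eq:twosets}, H\"older's inequality and $\tau_t\le1$, its sum over $x,y$ is at most
\[
2t\sum_y\tau_t(S,y+S')\,\langle\bar e_S,G_t*\bar e_{y+S'}\rangle\le2t\,[S,S']_t^{1/3}\,\|G_t\|_{3/2}\,|\bar e_S|\,|\bar e_{S'}|.
\]
Now average, using H\"older's inequality, \eqref{eq:kac} and $[U,L_t]_t\le Ct^2\kappa$. The result is at most $Ct^3\kappa^{4/3}c_U$. Multiplying by $\alpha p_t(0)/t$ proves (c).
\end{proof}

\subsubsection{Integrating the equations}
Write $\pl(t)$ for any quantity bounded by a power of $\log t$ for large $t$.
\begin{lemma}\label{lem:flow}
For every $\bar\alpha<2$ there is $\e_0>0$ with the following property. Suppose that $\alpha\le\bar\alpha$ and that
\begin{equation}\label{eq:crit}
\kappa_{t_0}<\e_0\quad\text{and}\quad\rho_{t_0}<2\qquad\text{for some }t_0\ge2.
\end{equation}
Then $\kappa_t^{-1}\sim(2-\alpha)\lambda\log t$ and $\chi_t\le\pl(t)$. Moreover $Z_t(\log t)^{-\alpha/(2-\alpha)}$ has a limit in $(0,\infty)$.
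\end{lemma}
\begin{proof}
Let $[t_0,t_1)$ be the maximal interval on which $\kappa_t<2\e_0$ and $\rho_t<2$. There $|t\kappa_t'|\le C\kappa_t^{9/5}$, by \eqref{eq:growth} and Lemma \ref{lem:der}(a). Together with \eqref{eq:growth}, this shows that $(u/t)^{1/10}k(t;u,t)/\kappa_t$ decreases in $t\ge\max(u,t_0)$ for fixed $u$. This ratio equals $1$ at $t=u$, so $\rho_t\le\rho_{t_0}$.

Furthermore $\kappa_t^{-4/5}$ is Lipschitz in $\log t$. Hence
\[
\kappa_u=\kappa_t\big(1+O(\kappa_t^{4/5}\log(1/\kappa_t))\big)\qquad\text{for }\max(t_0,\kappa_t^2t)\le u\le t.
\]
If $\kappa_t^2t<t_0$, this gives $\kappa_t<3\e_0/2$. If $\kappa_t^2t\ge t_0$, it shows with \eqref{eq:forward} that $W$ is slow. In that case \eqref{eq:chain} and Lemma \ref{lem:der} give
\begin{equation}\label{eq:ode}
t\kappa_t'=-(2-\alpha)\lambda\kappa_t^2+O(\kappa_t^{21/10})\le-c\kappa_t^2 .
\end{equation}
Thus $\kappa_t\le3\e_0/2$ throughout, and $t_1=\infty$ by continuity. By \eqref{eq:klow}, equation \eqref{eq:ode} holds for almost all large $t$. Integrating it gives first $\kappa_t\le C/\log t$, and then
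\begin{equation}\label{eq:kappa}
\kappa_t^{-1}=(2-\alpha)\lambda\log t+O\big((\log t)^{9/10}\big).
\end{equation}
From here on, constants may depend on $\alpha$. By \eqref{eq:forward} and \eqref{eq:growth}, $Z_t$ and $\chi_t=[o,o]_t$ are at most $\pl(t)$. Also
\begin{equation}\label{eq:co}
c_o(t,u)\le Z_u\big(1+C\kappa_t\log(t/u)\big)\qquad(\sqrt t\le u\le t).
\end{equation}

Let $Z_t^*=\sup_{1\le u\le t}Z_u$. Using \eqref{eq:co}, and $c_o\le4\chi_t$ for $u<\sqrt t$, we get $\bar c_o\le CZ_t^*$. Lemma \ref{lem:der}(a) then gives $tZ_t'\ge-C\kappa_t^{3/2}Z_t^*$. Since $\int^\infty\kappa_t^{3/2}dt/t<\infty$, we have $Z_t\ge Z_u-Z_t^*/2$ whenever $t\ge u$ and $u$ is large. As $Z_t\ge\Cp(o)$, it follows that $Z_t^*\le CZ_t$.

Thus $\bar c_o\le CZ_t$ and $\Gamma_o^-\le C\kappa_t^{3/2}Z_t$. With \eqref{eq:co}, this shows that $o$ is slow for large $t$. Lemma \ref{lem:der}(c) and \eqref{eq:kappa} now yield
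\[
\frac{d\log Z_t}{d\log t}=\alpha\lambda\kappa_t+O(\kappa_t^{11/10})=\frac\alpha{(2-\alpha)\log t}+O\big((\log t)^{-11/10}\big).
\]
The error is integrable in $\log t$.
\end{proof}

\subsubsection{The connection probabilities}
\begin{lemma}\label{lem:asym}
Under the assumptions of Lemma \ref{lem:flow}, with $\alpha>0$,
\[
Y_n\sim Z_{n^2},\qquad\theta_n\sim\alpha C_4Z_{n^2}\,n^{-2},\qquad\tau(x)\sim\alpha C_4^2Z_{|x|^2}^2\,|x|^{-4}.
\]
\end{lemma}
\begin{proof}
We first show that for each fixed $m\in\mathbb N$,
\begin{equation}\label{eq:local}
\sum_y|y|^m\tau_t(y)\le t^{m/2}\pl(t),\qquad\sup_y|y|^4\tau_t(y)\le\pl(t).
\end{equation}
Let $J_q(z)=|z|^qG_t(z)^2$. Along a chain from $0$ to $y$, expand $|y|^m\le(\sum_i|y_i-y_{i-1}|)^m$. By Mecke, BK and \eqref{eq:J}, $|y|^m\tau_t(y)$ is at most a constant times the sum of
\[
\tau_t*J_{q_1}*\tau_t*\dots*J_{q_l}*\tau_t(y)
\]
over all $l$ and all positive integers with $q_1+\dots+q_l=m$. Since $\|J_q\|_1\le C_qt^{q/2}$ for $q\ge1$, the first bound follows. For the second, expand $|y|^4\le(\sum_i1)^3\sum_i|y_i-y_{i-1}|^4$ instead. Each term then has one factor $J_4$, which is bounded, and at most three factors $J_0$, with $\|J_0\|_1\le C\log t$.

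Fix a small $\e>0$; the constants $C$ below do not depend on it. Let $n=|x|$ and
\[
s=n^{2-4\e},\qquad r=n^{1-\e},\qquad T=n^{2+\e}.
\]

\emph{Lower bounds.} By \eqref{eq:growth}, $Z_{n^2}-c_o(s,n^2)\le C\int_s^{n^2}Z_t\kappa_t\,dt/t\le C\e Z_{n^2}$. By \eqref{eq:local}, the event $\cC_s(0)\not\subset B_r$ contributes $o(1)$ to $c_o(s,n^2)$. By \eqref{eq:G} and the last formula in \eqref{eq:cap}, $\Cp_{n^2}\sim\Cp$ uniformly on subsets of $B_r$. Hence
\begin{equation}\label{eq:Y}
Y_r\ge(1-C\e-o(1))Z_{n^2}.
\end{equation}
Insert this into \eqref{eq:lower} and let $\e\to0$.

\emph{Negligible events.} By \eqref{eq:J}, a loop of duration above $T$ meets $\cC_T(0)$ with probability at most $\pl(T)/T=o(n^{-2})$. Next consider a chain from $0$ to $x$ whose longest loop has duration in $(t,2t]$. By \eqref{eq:J} and \eqref{eq:local}, one exists with probability at most
\[
Ct^{-1}\log t\;(\tau_{2t}*\tau_{2t}*G)(x)\le t^{-1}n^{-2}\pl(t).
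\]
The sum over $t=T,2T,4T,\dots$ is $o(n^{-4})$. So we may discard all loops of duration above $T$.

By \eqref{eq:local}, up to an event of superpolynomially small probability, $\cC_T(0)\subset B_{n^2}$ and $\cC_s(y)\subset y+B_r$ for all $y\in B_{n^2}$. We assume this from now on.

Call a loop \emph{long} if its duration lies in $(s,T]$, and let $\tilde\mu$ be the restriction of $\alpha\mu$ to long loops. With $\omega_0=o$, define measures $\Lambda_i$ on finite sets by
\[
\Lambda_i[\phi]=\int\prod_{l=1}^i\tau_s(\omega_{l-1},\omega_l)\;\E\phi(\cC_s(\omega_i))\,\tilde\mu(d\omega_1)\cdots\tilde\mu(d\omega_i).
\]
For any finite $S$, \eqref{eq:kac} with cutoff $s$ gives
\[
\tilde\mu\big[\tau_s(S,\omega)\,c_\omega(s,s)\big]\le C\int_s^Tc_S(s,u)\,k(s;s,u)\frac{du}u\le C\kappa_s\log(T/s)\,c_S(s,s)\le C\e\,c_S(s,s).
\]
Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_i[\Cp_s]\le(C\e)^iZ_s.
\end{equation}
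By Mecke and BK, a chain from $0$ with at least $i$ long loops exists with probability at most $\Lambda_i[1]\le C\Lambda_i[\Cp_s]$. So we may assume that every chain from $0$ has at most $\log^2n$ long loops. Its remaining parts then cover a total distance $o(n)$.

\emph{Upper bound on $\theta_n$.} Let $m_i=\e^{1/3}n/i^2$. Suppose that, for some $i\ge2$, the $i$th long loop of a chain from $0$ has diameter at least $m_i$. By \eqref{eq:tile} and \eqref{eq:Lambda}, this has probability at most
\[
\sum_{2\le i\le\log^2n}Cm_i^{-2}\Lambda_{i-1}[\Cp_s]\le C\e^{1/3}Z_sn^{-2}.
\]
Otherwise, on the event $0\lra\partial B_n$, a single long loop meets $\cC_s(0)\subset B_r$ and $\partial B_{(1-\e^{1/3})n}$. By Lemma \ref{lem:single}, we conclude that
\[
\theta_n\le(\alpha C_4+C\e^{1/3}+o(1))Z_sn^{-2}.
\]

\emph{Upper bound on $\tau(x)$.} The clusters formed inside $B_r$ and inside $x+B_r$ are independent. By Lemma \ref{lem:single}, chains with one long loop contribute at most $(\alpha C_4^2+o(1))Z_s^2n^{-4}$.

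In a chain with $j\ge2$ long loops, one of them, say the $i$th, has its two chain vertices at distance at least $m=n/(2j)$. Sum over the cubes $Q,Q'$ containing these vertices, and then apply Mecke, BK and \eqref{eq:tile}. Such chains contribute at most
\[
\sum_{2\le j\le\log^2n}\ \sum_{i=1}^jC(j/n)^4\,\Lambda_{i-1}[\Cp_s]\,\Lambda_{j-i}[\Cp_s]\le C\e Z_s^2n^{-4}.
\]

As $Z_s\le(1+o(1))Z_{n^2}$, letting $\e\to0$ proves the asymptotics of $\theta_n$ and $\tau$. For $Y_n$, the lower bound follows from \eqref{eq:Y}. The upper bound follows from \eqref{eq:lower} at radii $n$ and $n\log n$.
\end{proof}

\subsubsection{The range of intensities}
\begin{lemma}\label{lem:start}
Let $0\le\alpha<2$ and suppose that $\theta_n\le n^{-2}\pl(n)$. Then \eqref{eq:crit} holds for every $\e_0>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\chi_t\le\pl(t)$.} Since $\Cp(B_m)\le Cm^2$, we have $Y_n\le C+C\sum_{2^i\le n}4^i\theta_{2^i}\le\pl(n)$.

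Let $r$ be a small constant times $|x|$. In a chain from $0$ to $x$, consider the first loop not contained in $B_r$ and the last loop not contained in $x+B_r$. Either they coincide, or the chain contains two disjoint arms. By Lemma \ref{lem:single} and BK,
\[
\tau(x)\le C|x|^{-4}Y_r^2+\theta_r^2.
\]
Hence $\E|\cC_0\cap B_n|\le\pl(n)$. For the soup with cutoff $t$,
\[
\sum_{1\le m\le t}\varphi(B_m)\le C\,\E|\cC_0\cap B_t|\;\nu_t[|\omega|^2\diam\omega]\le\sqrt t\,\pl(t).
\]
Some $\varphi(B_m)$ is thus at most $1/2$, and Lemma \ref{lem:basic}(d) applies.

\emph{Step 2.} Put $H=\exp((\log t)^{1/3})$ and $\delta=(\log t)^{-2/3}$. We claim that there are arbitrarily large $t$ with
\begin{equation}\label{eq:small}
k(t;t/H^2,\infty)\le C\delta.
\end{equation}
For $\alpha=0$ this follows from $\E\Cp(R_u)\le Cu/\log u$ \cite{ASS}. For $\alpha>0$ we attach a loop to the cluster of the origin, as in the lower bounds of \cite{CS}.

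Let $u=t/H^2$, $s=t/H^3$ and $z_t=c_o(t,\infty)$. Put $F_\infty(S)=\E\Cp(\cC_t(S))$. This is the limit of $F_{W_b}(S)/b$, so Lemma \ref{lem:mom} applies to it, with $k(t;\cdot,\infty)$ in place of $c_U(t,\cdot)$.

Let $A=\cC_s(0)$. By \eqref{eq:star} and \eqref{eq:rule}, $\E|A|^2\le Cs\chi_s^3$. Let $\Omega_A$ be the set of loops that meet $A$ and have duration in $(u,2u]$. Then
\begin{equation}\label{eq:Omega}
\mu[\Omega_A]\le C|A|/u,\qquad\mu[F_\infty;\Omega_A]\ge c\Cp(A)\,k(t;u,\infty).
\end{equation}
To see the second bound, note that a set $S$ has $|S-A|$ translates meeting $A$. Take the first two pieces of duration $u/3$ of the bridge. Bound $|\omega-A|$ from below using the first piece, and $F_\infty(\omega)$ using the second. When both displacements are at most $M\sqrt u$, their joint density with respect to the walk is at least $c(M)$. For large $M$ this restriction loses at most half of each mean, by \eqref{eq:kac} and Cauchy--Schwarz. By \eqref{eq:conc}, the two means are at least $\frac u3\Cp(A)$ and $\frac u3k(t;u,\infty)$. Finally $\nu[u<\ell\le2u]\ge cu^{-2}$.

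Condition on $A$ and on all loops meeting $A$. The loops avoiding $A$ remain unconditioned. Complete them with fresh loops meeting $A$, to obtain an independent soup with clusters $\tilde\cC_t$. If $\omega\in\eta\cap\Omega_A$, then $\tilde\cC_t(\omega)\subset\cC_t(0)\cup\tilde\cC_t(A)$. The conditional mean of $\Cp(\cC_t(0))-\Cp(A)\ge0$ is then at least $F_\infty(\omega)-2\chi_t|A|$.

Use this on the event that $|A|\le u$ and that $\eta$ has exactly one loop in $\Omega_A$. By \eqref{eq:Omega},
\[
z_t-z_s\ge c\,k(t;u,\infty)\,\E[\Cp(A);|A|\le u]-C\chi_t\frac{\E|A|^2}u\ge c\,k(t;u,\infty)\,z_s-\frac{\pl(t)}H.
\]
Now let $M'$ be a large constant. If $z_t>(1+M'\delta)z_{t/H^3}$ held for all large $t$, iteration would give $z_t\ge\ex^{M'/7}z_{\sqrt t}$ for all large $t$. This contradicts $z_t\le\pl(t)$. So \eqref{eq:small} holds for arbitrarily large $t$.

\emph{Step 3.} Fix such a $t$ and let $w\in[t/H,t]$. By monotonicity, $k(w;u,\infty)\le C\delta$ for $u\ge t/H^2$. Moreover $k(w;a,b)\le\pl(t)$ for all $a,b\ge1$. Put $\bar k=w^{-1}\int_1^wk(w;w,b)\,db<\infty$.

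With cutoff $w$, apply \eqref{eq:star} to $S_2=W_w$ and to all translates of two independent copies of $W_b$. Let $b\to\infty$. Together with Lemma \ref{lem:mom}, this gives
\begin{align*}
\E\Cp(\cC_w(W_w))^2&\le\E F_\infty(W_w)^2+\alpha\nu_w[F_{W_w}F_\infty^2]\\
&\le Cw^2\delta^2+Cw\int_1^wk(w;w,u)\,k(w;u,\infty)^2du\le Cw^2\delta^2(1+\bar k).
\end{align*}
By \eqref{eq:iso}, $k(w;w,b)\le C\delta+C\delta^2(1+\bar k)\,w/b$. Averaging over $b$ yields
\[
\bar k\le C\delta+C(1+\bar k)\,\delta^2\log t.
\]
Hence $\kappa_w\le2\bar k\le C(\log t)^{-1/3}$ for all $w\in[t/H,t]$.

\emph{Step 4.} Let $t_0$ maximize $w^{1/20}\kappa_w$ over $w\in[2,t]$. By \eqref{eq:klow} and Step 1, $t/t_0\le\pl(t)$. So $\kappa_{t_0}<\e_0$ for large $t$. For $t/H\le u\le t_0$, Step 3 and \eqref{eq:forward} give
\[
k(t_0;u,t_0)\le\kappa_u(t_0/u)^{1/20}\le\kappa_{t_0}(t_0/u)^{1/10}.
\]
For $1\le u<t/H$, the left side is at most $\pl(t)$, while the right side exceeds every power of $\log t$. Thus $\rho_{t_0}=1$.
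\end{proof}

\textbf{Proof of Theorem \ref{thm:four}}. Let $\mathcal A$ be the set of $\alpha\ge0$ with $\theta_n\le n^{-2}\pl(n)$. It is an interval containing $0$.

Take $\alpha\in\mathcal A$ with $\alpha<2$, and fix $\bar\alpha\in(\alpha,2)$. By Lemma \ref{lem:start}, condition \eqref{eq:crit} holds at $\alpha$. It concerns a single scale, so by continuity it also holds at all slightly larger intensities. Lemmas \ref{lem:flow} and \ref{lem:asym} give the asymptotics in (1) at these intensities, and at $\alpha$ itself if $\alpha>0$. In particular $\mathcal A$ contains a right neighborhood of $\alpha$.

If $2\in\mathcal A$, then (1) would hold for all $0<\alpha<2$. The exponents $\alpha/(2-\alpha)$ are unbounded, which contradicts the monotonicity of $\theta_n$ in $\alpha$. Hence $\mathcal A=[0,\alpha_\circ)$ with $0<\alpha_\circ\le2$.\qed

\end{document}
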